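# Average Case Complexity of Matching Nuts and Bolts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the nuts and bolts problem, $n$ nuts have to be assigned to $n$ bolts of the same sizes by three-way comparisons. It has been known for three decades that this takes $\Theta(n\log n)$ comparisons, but the counting lower bound and the textbook algorithm are more than a factor of four apart. In this paper, we determine the leading constant: the optimal expected number of comparisons is $2n\lg n+\mathcal O(n)$, about twice the number of bits needed to write down the matching. The lower bound holds even if any two items may be compared, and it applies proportionally to algorithms that find only some of the pairs. Moreover, we show that testing two sets of $n$ keys for equality with error probability $\varepsilon$ takes $2(1-2\varepsilon)\,n\lg n+\mathcal O(n)$ comparisons.

## 1 Introduction

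Since Rawlins posed it in 1992 [15, p. 293], matching nuts and bolts has become a standard exercise on Quicksort, also known as the water jugs problem [5, Problem 8-4]. We are given $n$ nuts of distinct sizes and $n$ bolts of the same sizes, and we have to find the bolt for each nut. Trying a nut on a bolt tells us whether it is too small, too large or fits. The classic solution partitions the nuts around a random bolt, partitions the bolts around the nut that fits it, and recurses. Its expected number of comparisons is asymptotic to $4n\ln n\approx2.77\,n\lg n$, where $\lg$ denotes the binary logarithm.

Alon et al. [1] noted that any algorithm needs $\Omega(n\log n)$ comparisons. There are $n!$ matchings and three outcomes per comparison, which gives $\log_3 n!\approx0.63\,n\lg n$. They also found a deterministic algorithm with running time $\mathcal O(n\log^4n)$, later improved in [2]. Finally, Bradford [4] and Komlós, Ma and Szemerédi [10] reached $\mathcal O(n\log n)$ comparisons deterministically. More recent papers treat inputs without fitting pairs [7, 11] and arbitrary graphs of allowed comparisons [3]. None of these results determines the leading constant.

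Standard techniques narrow the gap. As only $n$ distinct comparisons can end in a fit, the counting argument of Munro and Spira [14] raises the lower bound to $n\lg n-\mathcal O(n\lg\lg n)$.[^1] On the other side, choosing pivots from growing samples makes ordinary Quicksort asymptotically optimal [12]. Algorithm 1 adapts this idea to nuts and bolts, which brings the costs down to about $2n\lg n$.

[^1]: Munro and Spira studied the sorting of multisets. For that problem, Munro and Raman [13] removed the $\lg\lg$ term by a reduction from sorting distinct keys. This does not help here, since a matching algorithm may rely on the promise that every nut has a bolt.

**Algorithm 1.** Matching with a sampled pivot. Replacing lines 2–5 by the choice of one random bolt gives the classic algorithm.

```
Match(X, Y)      // X: m nuts, Y: the m bolts that fit them
1  if m ≤ 1 then report the pair, if there is one, and return
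2  t := ⌊m^(1/6)⌋
3  draw t bolts and t³ nuts, uniformly and with replacement
4  for each drawn bolt y, compare y with all drawn nuts and set
       score(y) := (#smaller nuts + #fitting nuts / 2) / t³
5  p := the first drawn bolt with score closest to 1/2
6  split X into X₁ (smaller than p), p' (fits p), X₂ (larger than p)
7  split Y \ {p} into Y₁ (smaller than p') and Y₂ (larger than p')
8  report (p', p);  Match(X₁, Y₁);  Match(X₂, Y₂)
```

The remaining factor of two is of a different nature. Quicksort learns the order of both piles, which amounts to $2\lg n!$ bits, although we only asked for $\lg n!$ bits. For related problems, one shows that such a by-product is unavoidable because it is needed to *certify* the answer. For example, proving two interleaved sets disjoint requires sorting their union, so set intersection takes $2n\lg n-\mathcal O(n)$ comparisons in the worst case [18]. A matching, however, is certified by $n$ comparisons that say nothing about the order.

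We will prove that the factor of two is nevertheless necessary. The order of the items may be left out of the certificate, but no algorithm can *find* the certificate without learning it.

## 2 Results

In this paper, we determine the average case complexity of matching nuts and bolts up to a linear term. In a *random input*, the sizes of the nuts and the sizes of the bolts are two independent, uniformly chosen permutations of $\{1,\dots,n\}$. We say that an algorithm *hits* a fitting pair if it compares its two members.

**Theorem 1.** *Consider any deterministic or randomized algorithm that may compare any two of the $2n$ items. If it hits $k$ pairs in expectation on a random input, then its expected number of comparisons on a random input is at least $2k\lg n-79n$.*

**Theorem 2.** *Algorithm 1 compares only nuts with bolts and always finds the matching. On every input, its expected number of comparisons is at most $2n\lg n+\mathcal O(n)$.*

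Theorem 1 is the main contribution; we have not tried to optimize the constant $79$. Table 1 collects the resulting bounds, which are derived in Section 5. The last row concerns the set equality problem, for which Reingold [16] proved an $\Omega(n\log n)$ lower bound. To the best of our knowledge, its leading constant was not known either, even for deterministic algorithms.

**Table 1.** Expected number of comparisons of an optimal algorithm. The $\mathcal O(n)$ terms do not depend on $\varepsilon$.

| Problem | Lower bound | Upper bound |
|---|---|---|
| Matching, classic bounds | $\log_3n!\approx0.63\,n\lg n$ | $\approx2.77\,n\lg n$ |
| Matching | $2n\lg n-80n$ | $2n\lg n+\mathcal O(n)$ |
| Matching, failure probability $\varepsilon$ | $2(1-\varepsilon)\,n\lg n-80n$ | $2(1-\varepsilon)\,n\lg n+\mathcal O(n)$ |
| Set equality, error probability $\varepsilon\le\frac12$ | $2(1-2\varepsilon)\,n\lg n-79n$ | $2(1-2\varepsilon)\,n\lg n+\mathcal O(n)$ |

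Before we turn to the proof in Section 3, we explain informally where the factor of two comes from.

### 2.1 Why the Order Cannot Be Avoided

Assume an algorithm has hit all pairs, and its answers are consistent with a fraction $\omega$ of the $n!$ orders of these pairs. This transcript has probability $\omega/n!$, so $\sum\omega=n!$, where we sum over all transcripts.

Now untie the pairs and give all $2n$ items independent real sizes. The *inequalities* of the transcript then hold with probability about $\omega^2$, up to a factor $2^{\mathcal O(n)}$. If fits played no role in steering the algorithm, these events would be disjoint, and $\sum\omega^2$ would be at most about $1$. Both relations together force $\omega\approx1/n!$ for a typical transcript. Hence, the algorithm has learned the order as well.

Of course, fits do steer the algorithm, and we have to pay for describing when they occur. If all comparisons are treated alike, marking $n$ out of $\Theta(n\log n)$ comparisons costs $\Theta(n\lg\lg n)$ bits. But the chance of a fit depends strongly on the answers received so far. If it is about $2^{-\ell}$, the two items are already known to have sizes within roughly $2^\ell$ of each other. We will see that all such comparisons together supply only $\mathcal O(n\ell)$ bits about the order, so an efficient algorithm makes only $\mathcal O(n\ell)$ of them. They produce $\mathcal O(n\ell2^{-\ell})$ fits at $\ell$ bits each, and summing over $\ell$ leaves just $\mathcal O(n)$ bits. Section 3.4 turns this into an exact balance.

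## 3 Lower Bound for Arbitrary Algorithms

The bound in Theorem 1 is linear in the number of comparisons and the number of hit pairs. We may therefore fix the random choices of the algorithm and assume that it is deterministic. We may also assume that it never repeats a comparison, so its decision tree is finite and it sees at most $n$ fits.

Our geometric tools are the Brunn–Minkowski inequality and the chain polytope of a partial order. Their use for sorting problems goes back to Kahn and Linial [9] and to Kahn and Kim [8], respectively.

### 3.1 A Refined Decision Tree

#### 3.1.1 Notation

Let $V$ be the set of all $2n$ items. An *input* is a map $\rho:V\to\{1,\dots,n\}$ that is bijective on the nuts and on the bolts. We write $\mu$ for the uniform distribution on the $(n!)^2$ inputs. Expectations and entropies refer to $\mu$ unless stated otherwise, and entropies are measured in bits. A comparison of $u$ with $v$ returns the sign of
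$$\Delta:=\rho(u)-\rho(v).$$

Given some answers, the distribution of the input is hard to describe. Hence, we also use *relaxed inputs*. These are the points $z$ of the cube $[\frac12,n+\frac12]^V$, and $\nu$ denotes the uniform distribution on this cube. For a relaxed input, we use the rounded difference
$$\Delta:=\bigl\lfloor z_u-z_v+\tfrac12\bigr\rfloor ,$$
which satisfies $|\Delta|\le n$.

Each input $\rho$ has a *box*, consisting of all $z$ with $|z_v-\rho(v)|<\frac14$ for every $v\in V$. All points of this box yield the same values of $\Delta$ as $\rho$ does. The boxes are disjoint, and each has $\nu$-probability $(2n)^{-2n}$.

#### 3.1.2 Levels and Branches

We refine the decision tree from the root downwards, such that it records slightly more than the sign of each $\Delta$. The refined tree has two kinds of inner nodes, *comparison nodes* and *sign nodes*.

At a comparison node $a$, the algorithm is about to compare two items $u$ and $v$. Let $K_a$ be the set of relaxed inputs that reach $a$, and put
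$$q(a):=\nu(\Delta=0\mid K_a).$$
The *level* of $a$ is the smallest integer $\ell\ge20$ such that $q(a)\ge2^{-\ell}$ or $4^\ell>n$. The node has four branches:
$$\Delta=0,\qquad \Delta\ge4^\ell,\qquad \Delta\le-4^\ell,\qquad 0<|\Delta|<4^\ell .$$
The first three are called *exceptional*. The fourth one is the *ordinary* branch. It leads to a sign node of level $\ell$, which has the two branches $\Delta>0$ and $\Delta<0$.

In all cases, the sign of $\Delta$ is now known, and we continue with the next comparison of the algorithm. If the algorithm stops, we have reached a leaf. We only keep nodes that are reached by at least one input; a relaxed input that takes a deleted branch is dropped. The probabilities of reaching a node $w$ are denoted by $\mu(w)$ and $\nu(w)$.

Every input that reaches $w$ contributes its whole box to $\nu(w)$. In particular, $\nu(w)>0$, so $q(a)$ is well defined. Using $n!\ge(n/e)^n$, we find
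$$\mu(w)\;\le\;\frac{(2n)^{2n}}{(n!)^2}\,\nu(w)\;\le\;(2e)^{2n}\,\nu(w)\;\le\;2^{5n}\,\nu(w).\tag{1}$$

Each completed comparison confines its $\Delta$ to an interval of integers, and thus $z_u-z_v$ to an interval of reals. This gives the following property.

**Property 1.** For every comparison node $a$, the set $K_a$ is convex.

Convexity implies that a likely fit makes a large difference unlikely. The short proof is given in Appendix B.

**Lemma 1.** *At a comparison node $a$ of level $\ell$, we have $\nu(|\Delta|\ge4^\ell\mid K_a)\le2^{-\ell}$.*

Next, we assign *weights* to the branches of a comparison node of level $\ell$. Each exceptional branch gets weight $2^{-\ell}$, and the ordinary branch gets weight $1-3\cdot2^{-\ell}$. For a leaf $\lambda$, let $2^{-F(\lambda)}$ be the product of the weights on the path to $\lambda$, and let $k(\lambda)$ be the number of pairs hit on this path.

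The analysis involves the following quantities, where $\lambda$ is the leaf reached by a random input:

- $k=\mathbb E\,k(\lambda)$ and $F=\mathbb E\,F(\lambda)$;
- $H=-\mathbb E\lg\mu(\lambda)$, the entropy of the leaf;
- $T_\ell$, the expected number of visited comparison nodes of level $\ell$;
- $T=\sum_\ell T_\ell$, the expected number of comparisons.

All sums over $\ell$ start at $\ell=20$.

### 3.2 Information Needed to Hit $k$ Pairs

For a finite partial order $P$, let $\omega(P)$ be the probability that independent uniform values $x_p\in[0,1]$ satisfy $x_p<x_{p'}$ whenever $p<p'$. By a theorem of Stanley [17], $\omega(P)$ is also the volume of the *chain polytope*
$$\mathcal C(P)=\Bigl\{x\in\mathbb R_{\ge0}^P:\ \sum_{p\in C}x_p\le1\text{ for every chain }C\text{ of }P\Bigr\}.$$
Let $P^{(2)}$ be the partial order on $P\times\{1,2\}$ in which $(p,i)<(p',i')$ if and only if $p<p'$. So each element is replaced by two incomparable copies.

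**Lemma 2.** $\omega(P^{(2)})\ge4^{-|P|}\,\omega(P)^2$.

*Proof.* Take $x,x'\in\mathcal C(P)$. Assign $x_p/2$ to $(p,1)$ and $x'_p/2$ to $(p,2)$. A chain of $P^{(2)}$ contains at most one copy of each element and projects to a chain $C$ of $P$. Its values therefore sum to at most $\sum_{p\in C}(x_p+x'_p)/2\le1$. Thus $\mathcal C(P^{(2)})$ contains $\frac12\mathcal C(P)\times\frac12\mathcal C(P)$, and the claim follows by taking volumes. ∎

With each leaf $\lambda$, we associate a partial order $P_\lambda$. Its elements are the $k(\lambda)$ hit pairs and the $2n-2k(\lambda)$ remaining items, so $|P_\lambda|=2n-k(\lambda)$. Its order is generated by all answers "smaller" and "larger" on the path to $\lambda$. There are no cycles, since some input reaches $\lambda$.

**Example 1.** Consider nuts $x_1,x_2,x_3$ and bolts $y_1,y_2,y_3$ with answers $x_1=y_2$, $x_1<y_3$ and $x_2<y_2$. Then $P_\lambda$ consists of the chain $x_2<\{x_1,y_2\}<y_3$ and the two isolated elements $x_3$ and $y_1$. We have $k(\lambda)=1$ and $\omega(P_\lambda)=\frac16$.

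We can now make the first half of Section 2.1 precise.

**Lemma 3.** $H\ge2k\lg n-F-10n$.

*Proof.* Fix a leaf $\lambda$ and write $P=P_\lambda$. Distinct inputs that reach $\lambda$ induce distinct strictly order-preserving maps $f:P\to\{1,\dots,n\}$. For such maps, the unit cubes $\prod_p\bigl(f(p)-1,f(p)\bigr)$ are disjoint and consist of order-preserving points of $[0,n]^P$. So there are at most $n^{|P|}\omega(P)$ of them, and
$$\mu(\lambda)\;\le\;\frac{n^{2n-k(\lambda)}\,\omega(P)}{(n!)^2}\;\le\;e^{2n}\,n^{-k(\lambda)}\,\omega(P).\tag{2}$$

Now consider a different way to walk down the tree. First, draw independent uniform values $\xi_v\in[0,1]$ for all $v\in V$. At a comparison node, choose a branch at random according to the weights, independently of everything else. At a sign node for the items $u$ and $v$, follow the sign of $\xi_u-\xi_v$. The walk stops if it takes a deleted branch. Let $\varphi(\lambda)$ be the probability that it ends in $\lambda$. Then $\sum_\lambda\varphi(\lambda)\le1$, and
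$$\varphi(\lambda)=2^{-F(\lambda)}\cdot\Pr[\,\xi\text{ agrees with all sign nodes on the path to }\lambda\,].$$

Embed $V$ into $P^{(2)}$ by mapping the members of a hit pair to the two copies of that pair, and every other item to its first copy. Every inequality required at a sign node is a relation of $P^{(2)}$. So the last probability is at least $\omega(P^{(2)})$. Lemma 2, $|P|\le2n$ and (2) yield
$$\varphi(\lambda)\;\ge\;2^{-F(\lambda)}\,16^{-n}\,\omega(P)^2\;\ge\;2^{-F(\lambda)}\,(16e^4)^{-n}\,n^{2k(\lambda)}\,\mu(\lambda)^2 .$$
Summing over all leaves and using $16e^4<2^{10}$, we get
$$\mathbb E\bigl[2^{-F(\lambda)}\,n^{2k(\lambda)}\,\mu(\lambda)\bigr]\le2^{10n}.$$
By Jensen's inequality, $-F+2k\lg n-H\le10n$. ∎

### 3.3 Information Supplied by Comparisons

For an inner node $w$, let $\eta(w)$ be the entropy of the branch taken at $w$, given that the input reaches $w$. By the chain rule, $H=\sum_w\mu(w)\,\eta(w)$.

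The four weights at a comparison node sum to one. By Gibbs' inequality, $\eta(w)$ is then at most the conditional expectation of $\lg(1/\text{weight})$ for the branch taken. So all comparison nodes together contribute at most $F$. Writing $S_\ell$ for the contribution of the sign nodes of level $\ell$, we have
$$H\le F+\sum_\ell S_\ell.\tag{3}$$
We bound the two parts in turn.

#### 3.3.1 Exceptional Branches

**Lemma 4.** $F\le30n+11\sum_\ell2^{-\ell/2}\,T_\ell$.

*Proof.* Call an exceptional branch *rare* unless it is the branch $\Delta=0$ of a node of level $20$. At a node $a$ of level $\ell>20$, we have $q(a)<2^{1-\ell}$ by minimality of $\ell$. Together with Lemma 1, this shows for all levels that a relaxed input in $K_a$ takes a rare branch with conditional probability at most $3\cdot2^{-\ell}$.

For a leaf $\lambda$, we define
$$W(\lambda):=\sum_{a}\Bigl(\tfrac{\ell(a)}2\cdot[\text{the path takes a rare branch at }a]\;-\;5\cdot2^{-\ell(a)/2}\Bigr).$$
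Here $a$ runs over the comparison nodes on the path to $\lambda$, $\ell(a)$ is the level of $a$, and $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. Under $\nu$ and given $K_a$, the factor that a node $a$ of level $\ell$ contributes to $2^W$ has expectation at most
$$\bigl(1+3\cdot2^{-\ell/2}\bigr)\cdot2^{-5\cdot2^{-\ell/2}}\le1,$$
because $1+3x\le e^{3x}\le2^{5x}$ for $x\ge0$. Induction over the tree gives $\sum_\lambda\nu(\lambda)2^{W(\lambda)}\le1$. With (1), we obtain $\mathbb E\,2^{W(\lambda)}\le2^{5n}$, and thus $\mathbb E\,W(\lambda)\le5n$ by Jensen's inequality.

A rare branch of level $\ell$ adds $\ell$ to $F(\lambda)$. So the last inequality says that rare branches contribute at most
$$10n+10\sum_\ell2^{-\ell/2}\,T_\ell$$
to $F$. The other exceptional branches are fits of level $20$. Each path contains at most $n$ fits, so they contribute at most $20n$. Finally, an ordinary branch of level $\ell$ adds
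$$-\lg(1-3\cdot2^{-\ell})\le5\cdot2^{-\ell}\le2^{-\ell/2}.$$
The three contributions sum to the claimed bound. ∎

#### 3.3.2 Signs

A single sign is worth at most one bit. The next lemma shows that, in addition, each level has a limited supply of information, regardless of how many comparisons are spent on it.

**Lemma 5.** $S_\ell\le\min\{T_\ell,\,5n\ell\}$.

*Proof.* Every sign node has at most two branches and follows a comparison node of the same level, so $S_\ell\le T_\ell$.

For the second bound, fix $\ell$. For a node $w$, let $G_w$ be the graph on $V$ that has an edge $uv$ for each sign node of level $\ell$ on the path from the root to $w$, including $w$ itself. Let $c(w)$ be its number of connected components, and let $D_w$ be the list of differences $\rho(u)-\rho(v)$ along its edges. We use the potential
$$\Psi(w):=\mathrm H(D_w\mid w)+(2\ell+1)\,c(w)\;\ge\;0,$$
where $\mathrm H(\,\cdot\mid w)$ is the entropy given that the input reaches $w$. At the root, $\Psi=2n(2\ell+1)\le5n\ell$.

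We claim that every child $w'$ of $w$ satisfies
$$\Psi(w')\le\mathrm H(D_w\mid w')+(2\ell+1)\,c(w).\tag{4}$$
If $w'$ is not a sign node of level $\ell$, the graph does not change and equality holds. Otherwise, one edge is added, and there are two cases.

- If its ends were already connected, the new difference is a signed sum of entries of $D_w$. Then neither the entropy nor the number of components changes.
- If its ends were not connected, the number of components drops by one. Given $w'$, the new difference satisfies $|\Delta|<4^\ell$. So it has fewer than $2^{2\ell+1}$ possible values and adds at most $2\ell+1$ to the entropy.

This proves (4). Averaging over the children of $w$ gives
$$\sum_{w'}\frac{\mu(w')}{\mu(w)}\,\Psi(w')\le\Psi(w)-I(w),$$
where $I(w)\ge0$ is the mutual information between $D_w$ and the branch taken at $w$, given $w$. If $w$ is a sign node of level $\ell$, this branch is determined by $D_w$, so $I(w)=\eta(w)$.

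Multiply by $\mu(w)$ and sum over all inner nodes. The potentials telescope, and we are left with $S_\ell\le\sum_w\mu(w)I(w)\le\Psi(\text{root})\le5n\ell$. ∎

### 3.4 Why the Order Cannot Be Avoided – Continued

We can now balance demand and supply. Put $\delta_\ell:=22\cdot2^{-\ell/2}$, which is less than one for $\ell\ge20$. Combining Lemma 3, inequality (3) and Lemmas 4 and 5, we find
$$2k\lg n\;\le\;\sum_\ell S_\ell+2F+10n\;\le\;\sum_\ell\Bigl(\min\{T_\ell,5n\ell\}+\delta_\ell T_\ell\Bigr)+70n .$$

The term $\delta_\ell T_\ell$ is what an algorithm might gain from exceptional branches. To make it large, the algorithm has to exceed the supply of level $\ell$, and the excess comparisons cost more than they gain. Indeed, a minimum is at most any weighted average, so
$$\min\{T_\ell,5n\ell\}+\delta_\ell T_\ell\;\le\;(1-\delta_\ell)\,T_\ell+\delta_\ell\cdot5n\ell+\delta_\ell T_\ell\;=\;T_\ell+5n\ell\,\delta_\ell .$$
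With $r=2^{-1/2}$, we have
$$\sum_{\ell\ge20}\ell\,r^\ell=r^{20}\Bigl(\frac{20}{1-r}+\frac r{(1-r)^2}\Bigr)<0.075 .$$
Therefore
$$2k\lg n\;\le\;T+110\cdot0.075\,n+70n\;\le\;T+79n,$$
which proves Theorem 1. ∎

## 4 Costs of Matching with a Sampled Pivot

Algorithm 1 is correct for any choice of the pivot, as $X_i$ and $Y_i$ contain the same sizes for $i=1,2$. A step on $m\ge2$ pairs uses $t^4\le m^{2/3}$ comparisons in line 4 and $2m-1$ comparisons in lines 6 and 7.

Let $J$ and $J'=m-1-J$ be the numbers of pairs below and above the pivot. Their distribution depends only on $m$. Hence, the expected number $C_m$ of comparisons is the same for all inputs with $m$ pairs, and it satisfies
$$C_m=t^4+2m-1+\mathbb E\,[C_J+C_{J'}]\qquad(m\ge2)\tag{5}$$
with $C_0=C_1=0$. In this section and in Appendix A, expectations refer to the random sample. All we need to know about $J$ is that it is concentrated around the middle.

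**Lemma 6.** *For $m\ge2$, we have $\mathbb E\bigl(\frac J{m-1}-\frac12\bigr)^2\le80\,m^{-1/3}$.*

*Proof.* For the bolt $y$ of rank $j$ in $Y$, put $\theta(y):=(j-\frac12)/m$. Given the drawn bolts, $\mathrm{score}(y)$ is the average of $t^3$ independent variables in $[0,1]$ with mean $\theta(y)$. So its variance is at most $1/(4t^3)$. Let $Z$ be the maximum of $|\mathrm{score}(y)-\theta(y)|$ over the $t$ drawn bolts. Bounding the maximum of the squares by their sum gives $\mathbb E Z^2\le1/(4t^2)$.

We can generate the ranks of the drawn bolts as $\lceil mU_1\rceil,\dots,\lceil mU_t\rceil$ with independent uniform $U_i\in(0,1]$. The $\theta$-value of the $i$th bolt then differs from $U_i$ by at most $\frac1{2m}$. By the choice of the pivot $p$,
$$\bigl|\theta(p)-\tfrac12\bigr|\le\min_i\bigl|U_i-\tfrac12\bigr|+\tfrac1{2m}+2Z .$$
The minimum is distributed like half the minimum of $t$ uniform variables, so its second moment is $\frac1{2(t+1)(t+2)}\le\frac1{2t^2}$. Minkowski's inequality and $t\le m$ yield
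$$\mathbb E\bigl(\theta(p)-\tfrac12\bigr)^2\le\Bigl(\tfrac1{\sqrt2}+\tfrac12+1\Bigr)^2\frac1{t^2}\le\frac5{t^2}.$$
The claim follows from $\frac J{m-1}-\frac12=\frac m{m-1}\bigl(\theta(p)-\frac12\bigr)$, $\frac m{m-1}\le2$ and $t\ge\frac12m^{1/6}$. ∎

With this estimate, recurrence (5) gives $C_n\le2n\lg n+\mathcal O(n)$, as claimed in Theorem 2. We defer the calculation to Appendix A.

## 5 Some Consequences

We now derive the entries of Table 1. The lower bounds hold for the average over random inputs, and hence also for the expected costs on a worst input. The upper bounds hold for every input.

### 5.1 Matching

Assume an algorithm outputs a matching that contains $k$ correct pairs in expectation. Let it finish by comparing the members of each proposed pair. This takes at most $n$ further comparisons and hits all correct pairs. By Theorem 1, the original algorithm needs at least $2k\lg n-80n$ comparisons in expectation.

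If the algorithm finds the whole matching with probability at least $1-\varepsilon$, then $k\ge(1-\varepsilon)n$, and we obtain the lower bound $2(1-\varepsilon)\,n\lg n-80n$. Conversely, we can give up at once with probability $\varepsilon$ and run Algorithm 1 otherwise. So this bound is tight up to $\mathcal O(n)$ for every $\varepsilon$, including $\varepsilon=0$.

### 5.2 Set Equality

Here we are given two lists of $n$ distinct keys each, without any promise. Any two keys may be compared, and we have to decide whether the lists contain the same keys. Assume an algorithm errs with probability at most $\varepsilon\le\frac12$ on every instance.

Run it on a random input $\rho$, which is a yes-instance, and let $k$ be the expected number of hit pairs. Choose $i\in\{1,\dots,n\}$ uniformly, and enlarge the nut of size $i$ to $i+\frac12$. This yields a no-instance $\rho'$. The only comparison whose outcome changes is the one between this nut and its bolt. With the same random choices, the runs on $\rho$ and $\rho'$ therefore coincide unless the first one hits pair $i$. Consequently,
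$$1-2\varepsilon\;\le\;\Pr[\rho\text{ is accepted}]-\Pr[\rho'\text{ is accepted}]\;\le\;\frac kn,$$
and Theorem 1 gives the lower bound $2(1-2\varepsilon)\,n\lg n-79n$.

For the upper bound, we answer by a fair coin with probability $2\varepsilon$. Otherwise, we sort both lists with Mergesort and compare them position by position, using at most $2n\lg n+n$ comparisons. For $\varepsilon=0$, this method is deterministic. Thus the deterministic worst case complexity of set equality is $2n\lg n+\mathcal O(n)$, too.

## 6 Conclusion and Future Work

Matching nuts and bolts costs as much as sorting both piles separately, up to a linear term. Neither randomization nor comparisons within a pile change this, and the classic algorithm is a factor $2\ln2\approx1.39$ away from optimal.

We have not determined the leading constant for *deterministic* matching when only nuts may be compared with bolts. Theorem 1 shows that it is at least $2$, and by [4, 10] it is finite. Algorithm 1 does not settle this question, since an adversary can make any small, deterministically chosen sample unrepresentative. It would be interesting to know whether the constant is strictly larger than $2$.

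The linear term is open as well. Our constants are generous, and the lower bound becomes informative only for very large $n$. Finally, Lemmas 1, 4 and 5 use little about the problem at hand. They might also help to control equal outcomes in other problems with repeated keys.

## Appendix A: Solution of the Recurrence for Algorithm 1

We write $C_m=2m\lg m+R_m$ with $0\lg0=0$, so $R_0=R_1=0$. Let $m\ge2$ and $\beta:=J/(m-1)$. With the binary entropy function $h$,
$$J\lg J+J'\lg J'=(m-1)\bigl(\lg(m-1)-h(\beta)\bigr).$$
The power series of $1-h(\beta)$ in $(2\beta-1)^2$ has no constant term, and its coefficients are non-negative and sum to one. Hence $h(\beta)\ge1-4(\beta-\frac12)^2$. Inserting this into (5) and using Lemma 6, we get
$$\begin{aligned}
R_m&\le m^{2/3}+1-2\lg m+8m\,\mathbb E\bigl(\beta-\tfrac12\bigr)^2+\mathbb E\,[R_J+R_{J'}]\\
&\le641\,m^{2/3}+\mathbb E\,[R_J+R_{J'}].
\end{aligned}$$

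Now consider
$$\gamma_m:=m^{-2/3}\Bigl(1+\mathbb E\bigl[J^{2/3}+J'^{\,2/3}\bigr]\Bigr).$$
Since $m=1+J+J'$ and $x^{2/3}$ is strictly subadditive on positive numbers, $\gamma_m>1$ holds for all $m\ge2$. By Lemma 6, $\beta$ tends to $\frac12$ in probability, so $\gamma_m\to2^{1/3}$. Therefore $\gamma:=\inf_{m\ge2}\gamma_m$ is larger than one, and we can put $A:=641/(\gamma-1)$.

We claim that $R_m\le A(m-m^{2/3})$. This is true for $m\le1$, and for $m\ge2$ it follows by induction:
$$R_m\;\le\;641\,m^{2/3}+Am-A\gamma_m\,m^{2/3}\;\le\;A\bigl(m-m^{2/3}\bigr).$$
Thus $C_n\le2n\lg n+An$, which completes the proof of Theorem 2. ∎

## Appendix B: Why Large Differences Are Unlikely

We prove Lemma 1. If $4^\ell>n$, the event $|\Delta|\ge4^\ell$ is impossible. Otherwise, the definition of the level guarantees $q(a)\ge2^{-\ell}$.

For an integer $j$, let $K^j$ be the set of points of $K_a$ with $\Delta=j$, and put $g(j):=\nu(K^j\mid K_a)$. Then $g(0)=q(a)$ and $\sum_jg(j)=1$.

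We use the Brunn–Minkowski inequality in its multiplicative form [6]. For bounded convex sets $K$ and $L$ and $0<\alpha<1$, it states that
$$\operatorname{vol}\bigl((1-\alpha)K+\alpha L\bigr)\ge\operatorname{vol}(K)^{1-\alpha}\operatorname{vol}(L)^{\alpha}.$$
Let $i,j\ge1$ and $\alpha=i/(i+j)$. By Property 1, $K^i$ contains $(1-\alpha)K^0+\alpha K^{i+j}$, and $K^j$ contains $\alpha K^0+(1-\alpha)K^{i+j}$. Multiplying the two resulting inequalities gives
$$g(i)\,g(j)\ge g(0)\,g(i+j),\tag{6}$$
which trivially holds for $i=0$ as well.

As the values of $g$ sum to one, some $j\in\{1,\dots,2^{\ell+1}\}$ satisfies $g(j)\le2^{-\ell-1}\le g(0)/2$. For this $j$, inequality (6) shows $g(i+j)\le g(i)/2$ for all $i\ge0$. With $s:=2^{\ell-1}$, we have $sj\le4^\ell$, so
$$\nu(\Delta\ge4^\ell\mid K_a)\;\le\;\sum_{i\ge0}g(i+sj)\;\le\;2^{-s}\;\le\;2^{-\ell-1}.$$
The same argument applied to $j\mapsto g(-j)$ bounds the probability of $\Delta\le-4^\ell$ by $2^{-\ell-1}$. Adding the two bounds proves the lemma. ∎
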